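\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}

\title[Rank functions need not be piecewise polynomial]
{Cohomological rank functions on abelian varieties need not be piecewise polynomial}
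\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a vector bundle on a polarized abelian variety of dimension seven whose
cohomological rank function has infinitely many corners accumulating at $\sqrt3+\sqrt5$ and
vanishes there to an irrational order. This answers in the negative the question whether the rank
functions of Jiang and Pareschi are always piecewise polynomial. Near a suitable real
N\'eron--Severi class the same order of vanishing occurs on an abelian threefold.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the regularity of the cohomological rank functions. They were
introduced by Jiang and Pareschi \cite{JP}, following the work of Barja, Pardini and Stoppino
\cite{BPS} on $H^0$. Let $X$ be a complex abelian variety of dimension $g$, let $G$ be an object of
the bounded derived category $D^b(X)$ of coherent sheaves, and let $\de\in\NS(X)_\Q$. Choose an
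integer $b>0$ and a line bundle $L$ of class $b^2\de$, and set
\begin{equation}\label{defeq}
h^i(G,\de)=b^{-2g}\dim H^i(X,[b]^*G\otimes L\otimes P),
\end{equation}
where $[b]$ is the multiplication by $b$ and $P\in\Pic^0(X)$ is general. This number does not depend
on the choices. Given a polarization $H$, the $i$-th \emph{cohomological rank function} of $G$ is
$h^i_G(x)=h^i(G,xH)$, where $x\in\Q$. It is proved in \cite{JP} that $h^i_G$ extends to a continuous
function on $\R$, and that every rational number has a left and a right neighborhood on which
$h^i_G$ is a polynomial. Among other things, these functions control syzygies of abelian varieties
(see \cite{Ca}).

The results of \cite{JP} leave open what happens near an irrational number. The basic question, which
goes back to \cite{BPS} and \cite{JP}, is whether $h^i_G$ is always piecewise polynomial. For $g=1$
this follows from the Harder--Narasimhan filtration. For $g=2$ Lahoz and Rojas \cite{LR} expressed the
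rank functions in terms of Bridgeland stability, and a positive answer was recently obtained in
\cite{Sur}. Polishchuk \cite{P2} relates the rank functions to conjectural $t$-structures attached to
irrational classes. These generalize the $t$-structures on an elliptic curve that describe
holomorphic bundles on noncommutative two-tori (see \cite{PS}, \cite{P1}).

We show that in higher dimension the answer is negative. Put
$$\la=\frac{3+\sqrt5}{2},\qquad \mu=2+\sqrt3,\qquad
\kappa=\frac{\log(\la\mu)}{2\log\la}=1.184\ldots$$
The number $\kappa$ is irrational, since $\la$ and $\mu$ are units of infinite order in different
quadratic fields. We write $f_1\asymp f_2$ if $f_1/f_2$ stays between two positive constants.

\begin{thm}\label{mainthm}
Let $x_\infty=\sqrt3+\sqrt5$. For every $g\ge7$ there exist a polarized abelian variety $(X,H)$ of
dimension $g$ and a vector bundle $\FF$ on $X$ with the following properties.

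\noindent
(i) One has $h^1_\FF(x)\asymp(x_\infty-x)^\kappa$ as $x$ tends to $x_\infty$ from the left.

\noindent
(ii) There is an increasing sequence $x_k\to x_\infty$ such that neither $h^0_\FF$ nor $h^1_\FF$ is
differentiable at any $x_k$.
\end{thm}

Thus, $h^0_\FF$ and $h^1_\FF$ are not piecewise polynomial, and not even semialgebraic, near
$x_\infty$. We will in fact compute $h^1_\FF$ exactly on an interval to the left of $x_\infty$.
The theorem also shows that in high dimension the $t$-structures mentioned above cannot exist for all
irrational parameters.

\begin{cor}\label{tcor}
Let $(X,H)$ be as in Theorem \ref{mainthm}. There is no bounded $t$-structure on $D^b(X)$ such that
every object $G$ of its heart satisfies $h^i_G(x)=0$ for all $i\ne0$ and all $x$ in some left
neighborhood of $x_\infty$ (depending on $G$).
\end{cor}

The phenomenon itself is three-dimensional. The four extra dimensions serve only to place it on a line
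defined over $\Q$. For real classes we write $\de_1\le\de_2$ if $\de_2-\de_1$ is nef.

\begin{thm}\label{threethm}
There exist a polarized abelian threefold $(X,H)$, a vector bundle $\FF$ on $X$, a subspace
$N\subset\NS(X)_\R$ defined over $\Q$ and containing $H$, and a class $\beta\in N$, such that
$$h^1(\FF,\de)\asymp s^\kappa$$
for all small $s>0$ and all rational $\de\in N$ with $\beta-2sH\le\de\le\beta-sH$.
\end{thm}

\begin{rem}
We do not decide whether the functions $h^i_G(x)$ are piecewise polynomial for $3\le g\le6$, or on
abelian varieties of Picard rank one.
\end{rem}

Our method comes from Section 3 of \cite{P1}. There an object is probed by a sequence of stable bundles
on an elliptic curve whose slopes approach an irrational number. A twist functor, combined with a
vanishing theorem, shows that only finitely many new relations appear along the sequence. We run the
same procedure with coefficients in sheaves on an abelian surface $A$. In Section \ref{chainsec} we
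construct a complex on the product of $A$ with an elliptic curve for which \emph{every} twist produces a
new relation. In Section \ref{ranksec} we find a range of classes in which all these relations have no
higher cohomology. This vanishing determines the rank function, and each relation contributes one corner.

The input on the surface $A$ is a bilinear equation between a map to $\P^2$ and its composition with an
automorphism. This equation, and the number $2+\sqrt3$, are modelled on the K3 surfaces of Wehler
\cite{W}, which also occur in the theory of twisted homogeneous coordinate rings \cite{AV}. The example
works because of the inequalities
\begin{equation}\label{keyineq}
\la<\mu<\la^2.
\end{equation}

\section{An infinite chain of twists}\label{chainsec}

\subsection{Stable bundles approaching an irrational slope}

Fix an elliptic curve $E$. Let $(r_k)$ and $(d_k)$ be the solutions of the recurrence
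$t_{k+1}=3t_k-t_{k-1}$ with $r_0=r_1=1$, $d_0=0$, $d_1=3$, and put $y_k=4d_k/r_k$. In terms of the
Fibonacci numbers, $r_k=F_{2k-1}$ and $d_k=3F_{2k}$. One has $d_{k+1}r_k-d_kr_{k+1}=3$. Hence, the
sequence $(y_k)$ increases to
$$\theta=6+6\sqrt5,$$
and
\begin{equation}\label{growth}
r_k\asymp\la^k,\qquad y_{k+1}-y_k\asymp\theta-y_k\asymp\la^{-2k}.
\end{equation}

\begin{lem}\label{curvelem}
There exist semistable bundles $V_k$ on $E$ of rank $r_k$ and slope $y_k$, where $k\ge0$, and morphisms
$z_{k,j}:V_k\to V_{k+1}$, where $j=1,2,3$, such that for every $k\ge1$ the sequence
\begin{equation}\label{curveseq}
0\to V_{k-1}\xrightarrow{(z_{k-1,j})}V_k^{\oplus3}\xrightarrow{(z_{k,j})}V_{k+1}\to0
\end{equation}
is exact.
\end{lem}

\begin{proof}
We first construct stable bundles $U_k$ of rank $r_k$ and degree $d_k$. Let $U_0$ and $U_1$ be line bundles
of degrees $0$ and $3$. Suppose that $U_{k-1}$ and $U_k$ are given. By stability and Riemann--Roch, the
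complex $R\Hom(U_{k-1},U_k)$ is a $3$-dimensional space in degree $0$. Given a basis $(z_{k-1,j})$ of this
space, let $U_{k+1}$ be the cone of the corresponding map $U_{k-1}\to U_k^{\oplus3}$.

This cone is the image of $U_{k-1}$ under the twist by $U_k$, which is an autoequivalence of $D^b(E)$
(see \cite{ST} and Lemma 3.3 of \cite{P1}). So it has only scalar endomorphisms, and is therefore a shift of
a stable bundle or of the structure sheaf of a point. Its cohomology sheaves lie in degrees $-1$ and $0$, and
its rank $r_{k+1}$ is positive. Thus, $U_{k+1}$ is a stable bundle. Since $\Hom(U_k,U_{k-1})=0$, the three
components $z_{k,j}$ of the map $U_k^{\oplus3}\to U_{k+1}$ are linearly independent. They form a basis of
$\Hom(U_k,U_{k+1})$, and the induction continues.

Now take $V_k=[2]^*U_k$ and pull back the morphisms.
\end{proof}

\subsection{Line bundles on an abelian surface}

Let $E_0=\C/\Z[i]$, with origin $o$, and let
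$$A=\{(c_1,c_2,c_3)\in E_0^3:\ c_1+c_2+c_3=0\}.$$
Sending a triple to the divisor formed by its three points, we get a finite morphism
$$\pi:A\to|3o|\simeq\P^2$$
of degree $6$. The cyclic permutation $\rho$ of the coordinates satisfies $\pi\rho=\pi$ and
$\rho^2+\rho+1=0$, and it commutes with the multiplication by $i$. Consider the endomorphism
$$\ga=1+i\rho.$$
On the Lie algebra of $A$ the eigenvalues of $\rho$ are $e^{\mp2\pi i/3}$. The corresponding eigenvalues of
$\ga$ have squared absolute values $\mu^{\pm1}$. In particular, $\ga$ has degree one, so it is an
automorphism.

We identify N\'eron--Severi classes with Hermitian forms. The ample class $m_0$ of $\pi^*\OO(1)$ is
$\rho$-invariant, so the two eigenlines of $\rho$ are orthogonal for it. Hence $m_0=\nu_++\nu_-$, where
$\nu_\pm$ are semipositive forms of rank one with $\ga^*\nu_\pm=\mu^{\pm1}\nu_\pm$. Since $m_0^2=6$, the
Riemann--Roch theorem reads
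\begin{equation}\label{RRA}
\chi(a\nu_++b\nu_-)=3ab.
\end{equation}
For $k\in\Z$ the classes $m_k=(\ga^k)^*m_0=\mu^k\nu_++\mu^{-k}\nu_-$ are integral, and
$m_{k-1}+m_{k+1}=4m_k$.

\begin{lem}\label{rellem}
There exists a nondegenerate bilinear form $q$ on $\C^3$ such that $q(\pi(a),\pi(\ga a))=0$ for all
$a\in A$.
\end{lem}

\begin{proof}
Let $M$ be the pull-back of $\OO(1,1)$ under $(\pi,\pi\ga):A\to\P^2\times\P^2$. It is ample of class
$m_0+m_1$, so by \eqref{RRA}
$$\dim H^0(M)=3(1+\mu)(1+\mu^{-1})=18.$$
The map $(\pi,\pi\ga)$ is $\rho$-invariant. Therefore, $\rho$ acts on $M$, trivially on the fibers over its
fixed points, and the pull-backs of bilinear forms are invariant sections. The automorphism $\rho$ has nine
fixed points $(c,c,c)$, where $3c=0$, and $\det(1-d\rho)=3$. By the holomorphic Lefschetz formula \cite{AB},
the trace of $\rho$ on $H^0(M)$ is $9/3=3$. The same holds for $\rho^2$. Hence, the space of invariant sections
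has dimension $(18+3+3)/3=8$. Bilinear forms on $\C^3$ make up a space of dimension $9$, so some $q\ne0$ pulls
back to zero.

The rank of $q$ is not $1$, because $A$ is irreducible and $\pi$ is surjective. Suppose that it is $2$. Then
$s_1t_1+s_2t_2=0$, where $s_1,s_2$ (resp., $t_1,t_2$) are the pull-backs of two independent linear forms under
$\pi$ (resp., $\pi\ga$). As $\pi$ is finite, the divisors of $s_1$ and $s_2$ have no common component, so
$\dv(s_1)\le\dv(t_2)$. In the same way $\dv(t_2)\le\dv(s_1)$. This gives $m_0=m_1$, which is false.
\end{proof}

Let us set
\begin{equation}\label{ellk}
\ell_k=m_k-m_{k-1}=(\sqrt3-1)\mu^k\nu_+-(\sqrt3+1)\mu^{-k}\nu_-.
\end{equation}
These integral classes satisfy $\ell_{k+1}-\ell_k=2m_k$ and $\ell_{k-1}+\ell_{k+1}=4\ell_k$.

\begin{lem}\label{surflem}
There exist line bundles $L_k$ on $A$ of class $\ell_k$, where $k\ge0$, and morphisms
$a_{k,j}:L_k\to L_{k+1}$, where $j=1,2,3$, such that for every $k\ge1$ the sequence
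\begin{equation}\label{surfseq}
L_{k-1}\xrightarrow{(a_{k-1,j})}L_k^{\oplus3}\xrightarrow{(a_{k,j})}L_{k+1}
\end{equation}
is a complex, in which the first map is an embedding of a subbundle and the second map is surjective. Its
middle cohomology $T_k$ is a line bundle of class $-\ell_k$.
\end{lem}

\begin{proof}
Put $\pi_k=\pi\circ\ga^k\circ(1+i):A\to\P^2$. The class of $\pi_k^*\OO(1)$ is $2m_k$. Choose any $L_0$ of class
$\ell_0$ and set $L_{k+1}=L_k\otimes\pi_k^*\OO(1)$. Let $W_k$ be the $3$-dimensional space of pull-backs of linear
forms under $\pi_k$. By Lemma \ref{rellem}, the form $q$ gives a nondegenerate tensor in $W_{k-1}\otimes W_k$ that
is killed by the multiplication of sections. Starting with any basis of $W_0$, we define the basis $(a_{k,j})$ of
$W_k$ inductively by writing this tensor as $\sum_j a_{k-1,j}\otimes a_{k,j}$.

Then \eqref{surfseq} is a complex. The sections in $W_k$ have no common zeros, which gives the assertions about
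the two maps. Hence, $T_k$ is a line bundle, and its class is $3\ell_k-\ell_{k-1}-\ell_{k+1}=-\ell_k$.
\end{proof}

\subsection{The complexes $K_k$}

For $k\ge0$ consider the following complex on $A\times E$, placed in degrees $-1$ and $0$:
$$K_k=\Bigl[L_k\boxtimes V_{k+1}^\vee\xrightarrow{\ \phi_k\ }L_{k+1}\boxtimes V_k^\vee\Bigr],
\qquad \phi_k=\sum_{j=1}^3a_{k,j}\boxtimes z_{k,j}^\vee.$$
If \eqref{surfseq} were exact, all the complexes $K_k$ would be quasi-isomorphic. The next result shows that
instead each twist splits off one copy of $T_k\boxtimes V_k^\vee$.

\begin{prop}\label{triprop}
For every $k\ge1$ there is an exact triangle
$$T_k\boxtimes V_k^\vee\to K_{k-1}\to K_k\to T_k\boxtimes V_k^\vee[1].$$
\end{prop}

\begin{proof}
Let $Q_k$ be the cokernel of the first map in \eqref{surfseq}, so that we have an exact sequence
$0\to T_k\to Q_k\to L_{k+1}\to0$. The bundle $(L_k\boxtimes V_k^\vee)^{\oplus3}$ contains two subbundles:
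\begin{itemize}
\item $L_{k-1}\boxtimes V_k^\vee$, with the quotient $Q_k\boxtimes V_k^\vee$, by \eqref{surfseq};
\item $L_k\boxtimes V_{k+1}^\vee$, with the quotient $L_k\boxtimes V_{k-1}^\vee$, by the dual of \eqref{curveseq}.
\end{itemize}
Consider the complex
$$\Bigl[(L_{k-1}\boxtimes V_k^\vee)\oplus(L_k\boxtimes V_{k+1}^\vee)\to(L_k\boxtimes V_k^\vee)^{\oplus3}\Bigr]$$
given by the two embeddings. Dividing it by the acyclic subcomplex formed by the second subbundle, we get $K_{k-1}$.
Dividing it by the one formed by the first subbundle, we get the complex
$[L_k\boxtimes V_{k+1}^\vee\to Q_k\boxtimes V_k^\vee]$. The latter contains $T_k\boxtimes V_k^\vee$ in degree $0$,
and the quotient is $K_k$.
\end{proof}

\section{Computation of the rank functions}\label{ranksec}

\subsection{An integral transform}\label{transec}

We denote the conjugation in $\Q(\sqrt3)$ by $\xi\mapsto\xi'$. Since $\sqrt3(\nu_+-\nu_-)=m_1-2m_0$, the class
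$\xi\nu_++\xi'\nu_-$ is rational for $\xi\in\Q(\sqrt3)$ and integral for $\xi\in\Z[\sqrt3]$. More generally, let $B$ be a
symmetric $n\times n$ matrix over $\Q(\sqrt3)$ and let $C$ be a symmetric $l\times l$ matrix over $\Q$. We denote by
$[B,C]$ the rational class on $A^n\times E^l$ with the Hermitian form
$$(B\otimes\nu_+)\oplus(B'\otimes\nu_-)\oplus(C\otimes\epsilon),$$
where $\epsilon$ is the class of a point on $E$. It is integral if $B$ and $C$ have entries in $\Z[\sqrt3]$ and $\Z$,
respectively. Its index is the total number of negative eigenvalues of $B$, $B'$ and $C$. By \eqref{RRA},
\begin{equation}\label{RRZ}
\chi([B,C])=3^n\det B\cdot\det B'\cdot\det C.
\end{equation}

Now let $X=A^n\times E^l$, where $n,l\ge1$, and let $Z=A\times X=A^{n+1}\times E^l$. Let $p:Z\to X$ be the projection,
and let $f:Z\to A\times E$ be the projection to the first copy of $A$ and the first copy of $E$. Fix a line bundle $\NN$
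on $Z$ of class $[B_0,C_0]$, where the upper left entry of $B_0$ is $-3\sqrt3$. We define a functor
$$\Phi:D^b(A\times E)\to D^b(X),\qquad \Phi(G)=Rp_*(f^*G\otimes\NN)[1].$$
For a square matrix $B$ let $B^\circ$ be the matrix obtained by deleting its first row and first column. The determof an empty matrix is taken to be $1$.

\begin{defi}
A class $\de\in\NS(X)_\Q$ is \emph{admissible} if $c_1(\NN)+p^*\de=[B,C]$, where $B^\circ$ is nonsingular with exactly one
negative eigenvalue, while $B'^{\circ}$ and $C^\circ$ are positive definite. In this case we set
$$u=\frac{\det B}{\det B^\circ},\qquad v=-\frac{\det B'}{\det B'^{\circ}},\qquad y=\frac{\det C}{\det C^\circ},$$
$$w=3^{n+1}\,|\det B^\circ|\cdot\det B'^{\circ}\cdot\det C^\circ.$$
\end{defi}

We use the following facts about a line bundle $M$ on an abelian variety (see \cite{Mum}, Sections 8 and 16). If the class
of $M$ is nondegenerate of index $j$, then $M$ has cohomology only in degree $j$. If the class is degenerate and $M$ is
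nontrivial on the abelian subvariety defined by its kernel, then all cohomology of $M$ vanishes.

\begin{lem}\label{indexlem}
Let $\de$ be admissible. Let $L$ be a line bundle on $A$ of class $\xi\nu_++\xi'\nu_-$, where $u+\xi\ne0$ and
$\xi'-v\ne0$, and let $V$ be a semistable bundle on $E$ of rank $r$ and slope $\sigma$. Let $j$ be the number of negative
terms among
$$u+\xi,\qquad \xi'-v,\qquad y+\sigma.$$
Then $h^i(\Phi(L\boxtimes V),\de)=0$ for $i\ne j$, and
$$h^j(\Phi(L\boxtimes V),\de)=w\,r\,\bigl|(u+\xi)(\xi'-v)(y+\sigma)\bigr|.$$
\end{lem}

\begin{proof}
Let $M$ be a line bundle on $X$ of class $b^2\de$, and let $\tilde b=\mathrm{id}_A\times[b]:Z\to Z$. By flat base change
and the projection formula,
$$H^i(X,[b]^*\Phi(L\boxtimes V)\otimes M\otimes P)=H^{i+1}(Z,\EE),$$
where $\EE=\tilde b^*(f^*(L\boxtimes V)\otimes\NN)\otimes p^*(M\otimes P)$. The Chern character of $\EE$ is
$r\exp(\tilde b^*\eta)$. Here $\eta$ is obtained from $[B,C]$ by adding $\xi$ to the upper left entry of $B$ and $\sigma$
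to the upper left entry of $C$.

The Schur complements of $B^\circ$, $B'^{\circ}$ and $C^\circ$ in the three matrices describing $\eta$ are $u+\xi$, $\xi'-v$
and $y+\sigma$. Hence, by \eqref{RRZ},
$$|\chi(\eta)|=w\,|(u+\xi)(\xi'-v)(y+\sigma)|.$$
If $y+\sigma\ne0$, then $\eta$ is nondegenerate of index $j+1$. If $y+\sigma=0$, then the kernel of $\eta$ defines an elliptic
curve contained in $E^l\subset X$.

By Atiyah's classification \cite{At}, the pull-back of $V$ under a suitable isogeny is a successive extension of line bundles
of the same degree. Therefore, after the pull-back under an isogeny, $\EE$ becomes a successive extension of line bundles whose
class is the pull-back of $\eta$. The cohomology of $\EE$ is a direct summand of the cohomology of this pull-back. So it is
concentrated in degree $j+1$ when $y+\sigma\ne0$, and it vanishes for general $P$ when $y+\sigma=0$. It remains to note that
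$\chi(\EE)=b^{2\dim X}r\chi(\eta)$.
\end{proof}

The object that we need is $\Phi(K_0)$. Let us replace it by a vector bundle.

\begin{lem}\label{bundlelem}
For every bounded set $\Delta\subset\NS(X)_\Q$ there exists a vector bundle $\FF$ on $X$ such that
$h^i(\FF,\de)=h^i(\Phi(K_0),\de)$ for all $i\ge1$ and all $\de\in\Delta$.
\end{lem}

\begin{proof}
The line bundles $f^*(L_0\boxtimes V_1^\vee)\otimes\NN$ and $f^*(L_1\boxtimes V_0^\vee)\otimes\NN$ restrict on the fibers of
$p$ to the classes
$$-(2\sqrt3+1)\nu_++(2\sqrt3-1)\nu_-\quad\text{and}\quad-(2\sqrt3-1)\nu_++(2\sqrt3+1)\nu_-.$$
Both classes are nondegenerate of index $1$. Hence, $\EE_0=\Phi(L_0\boxtimes V_1^\vee)$ and
$\EE_1=\Phi(L_1\boxtimes V_0^\vee)$ are vector bundles, and $\Phi(K_0)\simeq\Cone(\EE_0\to\EE_1)$.

Choose a line bundle $M$ so positive that $c_1(M)+\de$ is ample for all $\de\in\Delta$ and $\EE_0^\vee\otimes M$ is globally
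generated. Then $\EE_0$ is a subbundle of $M^{\oplus d}$ for some $d$. The cokernel $\FF$ of the map
$\EE_0\to\EE_1\oplus M^{\oplus d}$ is a vector bundle, and it fits into an exact triangle
$M^{\oplus d}\to\FF\to\Phi(K_0)\to M^{\oplus d}[1]$. Since $h^i(M,\de)=0$ for $i\ge1$, the assertion follows.
\end{proof}

\subsection{The formula for $h^1$}

Given an admissible class, let us set
$$c_k=\bigl(u+(\sqrt3-1)\mu^k\bigr)\bigl(v+(\sqrt3+1)\mu^{-k}\bigr).$$

\begin{thm}\label{formthm}
Let $\de$ be admissible. Assume that for some $k\ge1$ one has $y_k\le y<y_{k+1}$ and
\begin{equation}\label{range}
u>(\sqrt3-1)\mu^k,\qquad 0<v<(\sqrt3+1)\mu^{-k}.
\end{equation}
Then $h^i(\Phi(K_0),\de)=0$ for $i\ge2$, and
\begin{equation}\label{formula}
h^1(\Phi(K_0),\de)=w\bigl(r_k(y-y_k)\,c_{k+1}+r_{k+1}(y_{k+1}-y)\,c_k\bigr).
\end{equation}
\end{thm}

\begin{proof}
Fix $b$, $L$ and a general $P$ as in \eqref{defeq}, and consider the cohomological functor
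$$\Gamma^i(G)=H^i(X,[b]^*\Phi(G)\otimes L\otimes P).$$
We apply Lemma \ref{indexlem} to finitely many objects.

First, let $1\le t\le k$. By Lemma \ref{surflem} and \eqref{ellk}, the three numbers attached to
$T_t\boxtimes V_t^\vee$ are
$$u-(\sqrt3-1)\mu^t>0,\qquad (\sqrt3+1)\mu^{-t}-v>0,\qquad y-y_t\ge0.$$
Hence $\Gamma^i(T_t\boxtimes V_t^\vee)=0$ for $i\ne0$. By Proposition \ref{triprop}, this implies that
$$\Gamma^i(K_0)\simeq\Gamma^i(K_1)\simeq\ldots\simeq\Gamma^i(K_k)\qquad\text{for } i\ge1.$$

Next, consider the two terms of $K_k$. For $L_{k+1}\boxtimes V_k^\vee$ the first of the three numbers is positive, the second
is negative, and the third is $y-y_k\ge0$. So only $\Gamma^1$ can be nonzero, and its dimension divided by $b^{2\dim X}$ is
$w\,r_k(y-y_k)c_{k+1}$. For $L_k\boxtimes V_{k+1}^\vee$ the first number is positive and the other two are negative. So only
$\Gamma^2$ is nonzero, and its dimension divided by $b^{2\dim X}$ is $w\,r_{k+1}(y_{k+1}-y)c_k$. Therefore,
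$\Gamma^i(K_k)=0$ for $i\ne1$, and the exact sequence
$$0\to\Gamma^1(L_{k+1}\boxtimes V_k^\vee)\to\Gamma^1(K_k)\to\Gamma^2(L_k\boxtimes V_{k+1}^\vee)\to0$$
gives \eqref{formula}.
\end{proof}

\begin{cor}\label{asympcor}
Suppose that for small $s>0$ we are given admissible classes $\de$ with
\begin{equation}\label{rates}
u\asymp s^{-1},\qquad v\asymp s,\qquad \theta-y\asymp s,\qquad w\asymp s.
\end{equation}
Then for all sufficiently small $s$ the assumptions of Theorem \ref{formthm} hold, and
$h^1(\Phi(K_0),\de)\asymp s^\kappa$.
\end{cor}

\begin{proof}
Define $k$ by $y_k\le y<y_{k+1}$. By \eqref{growth} we have $s\asymp\la^{-2k}$, so that $u\asymp\la^{2k}$ and
$v\asymp\la^{-2k}$. Since $\mu<\la^2$, the inequalities \eqref{range} hold for large $k$, and
$$c_k\asymp c_{k+1}\asymp\la^{2k}\mu^{-k}.$$
Also, $r_k(y-y_k)+r_{k+1}(y_{k+1}-y)\asymp\la^{-k}$ by \eqref{growth}. Substituting into \eqref{formula} we get
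$$h^1(\Phi(K_0),\de)\asymp\la^{-2k}\cdot\la^{-k}\cdot\la^{2k}\mu^{-k}=(\la\mu)^{-k}\asymp s^\kappa.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{threethm}}

We take $X=A\times E$ and
$$B_0=\begin{pmatrix}-3\sqrt3&1\\1&0\end{pmatrix},\qquad C_0=0.$$
Let $N$ be the span of $\nu_+$, $\nu_-$ and $\epsilon$, and put
$$H=\nu_++\nu_-+\epsilon,\qquad \beta=\frac{1}{3\sqrt3}\,\nu_-+\theta\epsilon.$$
A rational class in $N$ has the form $\de=\xi\nu_++\xi'\nu_-+y\epsilon$ with $\xi\in\Q(\sqrt3)$ and $y\in\Q$. The condition
$\beta-2sH\le\de\le\beta-sH$ means that each of the numbers $-\xi$, $\frac1{3\sqrt3}-\xi'$ and $\theta-y$ lies in $[s,2s]$.
For small $s$ such a class is admissible, with
$$u=-3\sqrt3-\frac1\xi,\qquad v=\frac1{\xi'}-3\sqrt3,\qquad w=9|\xi|\xi'.$$
Thus \eqref{rates} holds, and the theorem follows from Corollary \ref{asympcor} and Lemma \ref{bundlelem}. \qed

\subsection{Proof of Theorem \ref{mainthm}}

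It is enough to treat the case $g=7$. Indeed, let us pull back $\FF$ to the product of $X$ with a principally polarized
abelian variety of dimension $g-7$. By the K\"unneth formula, for $x>0$ this multiplies each $h^i_\FF(x)$ by $x^{g-7}$.

Let $X=A^2\times E^3$, and consider the matrices
$$B(x)=\begin{pmatrix}-3\sqrt3&6&0\\6&x-2\sqrt3&2\\0&2&2x\end{pmatrix},\qquad
C(x)=\begin{pmatrix}6+9x&33&33\\33&33(x-2)&0\\33&0&33(x+2)\end{pmatrix}.$$
We take $\NN$ of class $[B(0),C(0)]$, and the polarization
$$H=[\operatorname{diag}(1,2),\operatorname{diag}(9,33,33)]$$
on $X$. Then $c_1(\NN)+x\,p^*H=[B(x),C(x)]$ for all rational $x$.

Put $P_\pm(x)=x^2\mp2\sqrt3x-2$. The roots of $P_+$ are $x_\infty$ and $\sqrt3-\sqrt5$, and on the interval $(2,x_\infty)$ we
have $P_+<0<P_-$. Furthermore,
$$\det B^\circ=2P_+(x),\qquad \det B'^{\circ}=2P_-(x),\qquad \det C^\circ=33^2(x^2-4),$$
and the diagonal entries of $B'^{\circ}$ and $C^\circ$ are positive on this interval. Hence, $xH$ is admissible for every rational
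$x\in(2,x_\infty)$. Computing the Schur complements we find
$$u=-3\sqrt3-\frac{36x}{P_+(x)}=-3\sqrt3\,\frac{P_-(x)}{P_+(x)},\qquad
v=-3\sqrt3\,\frac{P_+(x)}{P_-(x)},$$
$$y=6+9x-\frac{33}{x-2}-\frac{33}{x+2},\qquad w=-108\cdot33^2\,P_+(x)P_-(x)(x^2-4).$$
The function $y(x)$ has positive derivative for $x>2$. Since $x_\infty^2-4=4+2\sqrt{15}$, we have
$66/(x_\infty^2-4)=3\sqrt{15}-6$, and therefore
$$y(x_\infty)=6+(15-3\sqrt{15})(\sqrt3+\sqrt5)=6+6\sqrt5=\theta.$$
As $x_\infty$ is a simple root of $P_+$ and is not a root of $P_-$, the conditions \eqref{rates} hold with $s=x_\infty-x$.

Let $\FF$ be the bundle given by Lemma \ref{bundlelem} for the set of rational classes $xH$ with $2<x<x_\infty$. Then
Corollary \ref{asympcor} gives (i) for rational $x$, and hence for real $x$ by continuity.

To prove (ii), define $x_k\in(2,x_\infty)$ for large $k$ by $y(x_k)=y_k$. This sequence increases to $x_\infty$. By
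Corollary \ref{asympcor} and continuity, on $[x_k,x_{k+1}]$ the function $h^1_\FF$ is equal to the right-hand side $R_k(x)$ of
\eqref{formula}, which is a smooth function on $(2,x_\infty)$. The recurrences for $r_k$ and $d_k$ give
$$r_{k+1}(y_{k+1}-y)-r_{k-1}(y-y_{k-1})=-3r_k(y-y_k).$$
Using this and the relation $\mu+\mu^{-1}=4$ we obtain
\begin{align*}
R_k-R_{k-1}&=w\,r_k\,(y-y_k)\,(c_{k+1}-3c_k+c_{k-1})\\
&=w\,r_k\,(y-y_k)\bigl(u-(\sqrt3-1)\mu^k\bigr)\bigl((\sqrt3+1)\mu^{-k}-v\bigr).
\end{align*}
For large $k$ the last two factors are positive at $x=x_k$, by the estimates in the proof of Corollary \ref{asympcor}. So
$R_k-R_{k-1}$ has a simple zero at $x_k$, and $h^1_\FF$ is not differentiable there.

Finally, $h^i_\FF=0$ for $i\ge2$ on a left neighborhood of $x_\infty$. On this neighborhood
$$h^0_\FF(x)-h^1_\FF(x)=\int_X\operatorname{ch}(\FF)\,e^{xH}$$
is a polynomial, so $h^0_\FF$ is not differentiable at $x_k$ either. \qed

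\begin{proof}[Proof of Corollary \ref{tcor}]
Suppose that such a $t$-structure exists, and let $G^j$ be the cohomology objects of $\FF$ with respect to it. Only finitely many
of them are nonzero. Hence, for every rational $x<x_\infty$ close enough to $x_\infty$ and for general $P$, each $G^j$ has
cohomology only in degree $0$ after the twist used in \eqref{defeq}. The long exact sequences of the truncation triangles then give
$$h^1_\FF(x)=h^0_{G^1}(x)=\int_X\operatorname{ch}(G^1)\,e^{xH}.$$
The right-hand side is a polynomial in $x$, which contradicts Theorem \ref{mainthm}.
\end{proof}

\end{document}
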